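\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\title{Renormalized area in hyperbolic $3$-manifolds:\\
an elementary proof of the Alexakis--Mazzeo theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\e}{\epsilon}
\newcommand{\del}{\partial}
\newcommand{\calA}{{\mathcal A}}
\newcommand{\calC}{{\mathcal C}}
\newcommand{\calM}{{\mathcal M}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\calX}{{\mathcal X}}
\newcommand{\ol}{\overline}
\newcommand{\olg}{\overline{g}}
\newcommand{\olnu}{\overline{\nu}}
\newcommand{\whk}{\widehat{k}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\length}{\operatorname{length}}

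\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Alexakis and Mazzeo on the renormalized area $\calA$ of
minimal surfaces in convex cocompact hyperbolic $3$-manifolds. The theorem consists of a local formula for
$\calA$, formul\ae\ for its first and second variations, and the classification of its nondegenerate
critical points in $\HH^3$. We show that $\calA$ is smooth on a space of graphs in which
the minimal surface equation can be solved using only the maximum principle and interior estimates.
Both variation formul\ae, and the boundary expansion of Jacobi fields, then follow from one identity.
The second variation is obtained in an exact form, which includes a term that vanishes at critical
points and is absent from the original statement.
\end{abstract}

\section{Introduction}
The asymptotic Plateau problem asks for a complete minimal surface $Y$ in $\HH^3$, or in a convex
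cocompact quotient $M=\HH^3/\Gamma$, with a given boundary curve $\gamma$ at infinity. Its existence
theory goes back to Anderson \cite{An1}. The solutions have infinite area, but Graham and Witten
\cite{GW} showed that if $x$ is a special boundary defining function (see \S 2), then the
\emph{renormalized area}
\[
\calA(Y)=\lim_{\e\to0}\Big(\Area\big(Y\cap\{x\ge\e\}\big)-\frac{\length(\gamma)}{\e}\Big)
\]
exists and is independent of $x$. It is the counterpart of the renormalized volume of a
Poincar\'e-Einstein $4$-manifold, for which there are a Gauss-Bonnet formula and a first variation
formula \cite{An2}. Alexakis and Mazzeo \cite[Theorem 1.2]{AM} proved the corresponding formul\ae\ for
$\calA$, computed its second variation, and found its nondegenerate critical points in $\HH^3$.
The purpose of this paper is to prove their theorem by elementary means.

As in \cite[\S 4]{AM}, let $\calM(M)$ be the set of properly embedded minimal surfaces whose closure in
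$\ol M$ is a $\calC^{3,\alpha}$ surface with boundary, orthogonal to $\del M$. Near its boundary
$\gamma$, which need not be connected, such a surface is the graph of a function
$u\sim\frac12\kappa x^2+u_3x^3$ over the vertical cylinder on $\gamma$. Here $\kappa$ is the
curvature of $\gamma$. The Jacobi operator of $Y$ is $L=\Delta+|k|^2-2$, where $k$ is the second
fundamental form. Solutions of $L\phi=0$ are called Jacobi fields, and $Y$ is \emph{nondegenerate}
if $0$ is not in the $L^2$ spectrum of $L$.

\begin{theorem}\label{main}
Let $Y\in\calM(M)$ have boundary curve $\gamma$.

\emph{(a)} The trace-free second fundamental form $\whk$ is square integrable, and
\[
\calA(Y)=-2\pi\chi(Y)-\frac12\int_Y|\whk|^2\,dA .
\]

\emph{(b)} Suppose that $Y$ is nondegenerate. For each $\phi_0\in\calC^{2,\alpha}(\gamma)$ there is exactly one
Jacobi field $\phi$ such that $x\phi$ extends continuously to $\gamma$ with value $\phi_0$. It is the normal velocity of a smooth
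family of minimal surfaces bounded by the normal graphs of $t\phi_0$ over $\gamma$. There is an
expansion $x\phi\sim\phi_0+\phi_2x^2+\phi_3x^3$, and the derivatives of $\calA$ along this family are
\begin{align}
D\calA|_Y(\phi)&=-3\int_\gamma \phi_0\,u_3\,ds,\label{eq:first}\\
D^2\calA|_Y(\phi,\phi)&=-3\int_\gamma\phi_0\,\phi_3\,ds-6\int_\gamma\kappa\,u_3\,\phi_0^2\,ds.\label{eq:second}
\end{align}

\emph{(c)} If $M=\HH^3$, then $Y$ is a nondegenerate critical point of $\calA$ if and only if each of
its components is a totally geodesic copy of $\HH^2$.
\end{theorem}

The expansion in (b) holds after integration in $s$ against any function in $\calC^{2,\alpha}(\gamma)$.
Thus $\phi_3$ is in general a distribution, and it is the usual coefficient whenever the expansion
holds pointwise. The map $\phi_0\mapsto\phi_3$ is the Dirichlet-to-Neumann operator of $L$.

In \cite{AM} the second variation is given as $-3\int\phi_0\phi_3\,ds$. (The constant $-\frac12$ in
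the introduction there agrees with this if $\phi_3$ is read as a third derivative.) Away from
critical points a Hessian depends on a normalization. Remark \ref{rem:hess} gives the normalization
in which (\ref{eq:second}) becomes exactly their formula, and shows that for normal graphs the last
term cannot be dropped. Marx-Kuo \cite{MK} already observed that a term of this type is needed. The
constants in the arXiv version of \cite{MK} differ from ours, so the same remark includes an
independent check.

The proofs of (b) in \cite{AM}, and of its higher dimensional analogue in \cite{MK}, begin with the
asymptotics of Jacobi fields, obtained from the calculus of edge operators \cite{Ma}. The variations
are then computed in \cite{AM} by differentiating the second fundamental form and by a long
trigonometric comparison of two parametrizations. In \cite{MK} they are computed by Riesz regularization.
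We proceed in the opposite order. We first show that $\calA$ is smooth on the space of graphs of the
form $\psi(s)+\calO(x^2)$. In this space the deformation problem is solved with the barrier $x$.
The boundary term in the first variation of area then gives the identity (\ref{eq:key}) along any
family of minimal surfaces. Its value at $t=0$ is (\ref{eq:first}). Its $t$-derivative shows that
$\phi_3$ exists and gives (\ref{eq:second}) at the same time.

Several ingredients have earlier sources. Renormalized area first arose in the study of Wilson
loops \cite{Mal}, and reading its first variation from a boundary term is the Hamilton-Jacobi method
familiar in that subject \cite{PR}; see also Fine and Herfray \cite[Lemma 4]{FH}. Powers of $x$ were
used as barriers by Lin \cite{Lin} and by Graham and Lee \cite{GL}. Part (a) is proved, as in \cite{AM}, by the
Gauss-Bonnet theorem. For (c) we keep the idea from \cite{AM} of using an inscribed osculating circle, but we
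apply the maximum principle to a linear equation on $Y$ instead of the nonlinear graph equation.
The circle is found by the bisection argument of Pestov and Ionin, following Petrunin and Zamora
Barrera \cite{PZ}.

No result of \cite{AM} is assumed. That paper also develops a degree theory for the boundary map on
$\calM(M)$, which we neither use nor reprove.

In \S 2 we introduce coordinates and invert the Jacobi operator. Part (a) is proved in \S 3.
The space of graphs and the deformations of $Y$ are constructed in \S 4, and the variations are
computed in \S 5. Finally, \S 6 proves (c).

\section{Geometric and analytic preliminaries}
Throughout, $M$ and $Y$ are oriented and $0<\alpha<1$.

\subsection{Coordinates near the boundary}
A smooth metric $h_0$ in the conformal infinity of $M$ determines a special boundary defining
function $x$, and a collar of $\del M$ in which
\[
g=x^{-2}\olg,\qquad \olg=dx^2+h,\qquad h=h_0+x^2h_2+x^4h_4;
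\]
see \cite[Chapter 7]{FG}. We use only that $h$ is smooth in $x^2$. Extend $x$ to a smooth positive
function on $M$. Bars denote quantities computed with $\olg$. In the upper half-space with $h_0$
Euclidean, $x$ is the height.

We recall the boundary regularity theorem of Lin and Tonegawa \cite{Lin,To}: a minimal surface which is
$\calC^1$ up to $\del M$, meets it orthogonally, and has a $\calC^{3,\alpha}$ boundary curve is
$\calC^{3,\alpha}$ up to the boundary. It is also quoted in \cite{AM}. Its only role here is to place
the minimal surfaces of \S 4 in $\calM(M)$ when their boundary curves are $\calC^{3,\alpha}$.

Fix $Y\in\calM(M)$, with $\olg$-unit normal $\olnu$, and put $Y_\e=Y\cap\{x\ge\e\}$. Let $s$ be
$h_0$-arclength on $\gamma$, let $N=\olnu|_\gamma$, and let $(s,v)\mapsto\exp_{\gamma(s)}(vN(s))$ be Fermi
coordinates on $\del M$. Then
\[
h_0=w^2ds^2+dv^2,\qquad w=1-\kappa v+\calO(v^2).
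\]
These coordinates are $\calC^{2,\alpha}$. The components $h_{ss},h_{sv},h_{vv}$ are smooth in $(v,x^2)$,
and all their derivatives in these variables are $\calC^{1,\alpha}$ in $s$. The function $v$ itself is
$\calC^{3,\alpha}$, because its gradient $\del_v$ is $\calC^{2,\alpha}$.

Near $\gamma$ the surface $Y$ is a graph $v=u(s,x)$ with $u\in\calC^{2,\alpha}$, and
\begin{equation}\label{eq:u}
\begin{gathered}
u=u_2x^2+u_3x^3+\calO(x^{3+\alpha}),\\
u_x=2u_2x+3u_3x^2+\calO(x^{2+\alpha}),\qquad u_s=\calO(x^2),
\end{gathered}
\end{equation}
where $u_2(s)$ and $u_3(s)$ are continuous. To see this, write $\ol Y$ as a graph over a smooth
vertical cylinder. This gives a $\calC^{3,\alpha}$ chart $(\sigma,x)$ on $\ol Y$ in which $\del_x$ is normal
to $\del M$ along $\gamma$, and we may take $\sigma=s$ on $\gamma$. The $\calC^{3,\alpha}$ function
$v|_{\ol Y}$ vanishes to second order on $\gamma$, so Taylor's theorem gives (\ref{eq:u}) in this chart.
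Since $s-\sigma=\calO(x^2)$ and $\del_x(s-\sigma)=\calO(x)$, replacing $\sigma$ by $s$ affects only
the error terms. The identity $2u_2=\kappa$ will appear in \S 5.

For any graph $v=W(s,x)$, the induced metric gives $dA=x^{-2}J\,ds\,dx$, where
\begin{equation}\label{eq:J}
J^2=h_{ss}+2h_{sv}W_s+h_{vv}W_s^2+Q^2W_x^2,\qquad Q^2=h_{ss}h_{vv}-h_{sv}^2 .
\end{equation}
The covector $dv-W_s\,ds-W_x\,dx$ has $\olg$-length $J/Q$, so the unit normal satisfies
\begin{equation}\label{eq:normal}
\olg(\del_v,\olnu)=Q/J,\qquad \olnu(x)=-QW_x/J .
\end{equation}
We regard $J$ and $Q$ as functions of $s$ and of
\[
\xi=(x^2,\,W,\,W_s,\,W_x^2).
\]
They are smooth in $\xi$. On $Y$ itself $\xi=\calO(x^2)$, by (\ref{eq:u}).

\subsection{The Jacobi operator}
On $Y$ we have $\Delta=x^2\ol\Delta$ and $|\ol\nabla x|^2=1-\olnu(x)^2=1+\calO(x^2)$. Hence for each real $m$,
\begin{equation}\label{eq:power}
\Delta x^m=\big(m(m-1)+\calO(x)\big)x^m .
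\end{equation}
Minimality gives $k=\whk$. The density $|\whk|^2dA$ is unchanged by a conformal change of the
ambient metric, so it is a bounded multiple of $d\ol A$. Therefore $|k|^2=\calO(x^2)$ and $\whk\in L^2$.

For $j\le2$, let $\Lambda^{j,\alpha}$ be the H\"older space on $Y$ defined by the complete metric $g$.
Near $\gamma$ its norm is the supremum of the $\calC^{j,\alpha}$ norms on the boxes
$|s-s_0|,\,|x-x_0|\le x_0/2$, rescaled to unit size. On these rescaled boxes $L$ is uniformly elliptic,
with coefficients bounded in $\calC^{0,\alpha}$. Note that a function which is $\calO(x)$ lies in $L^2(Y)$.

\begin{proposition}\label{pr:jacobi}
If $L\phi\in x\Lambda^{0,\alpha}$ and $x\phi\to0$ at $\gamma$, then $\phi\in x\Lambda^{2,\alpha}$. If $Y$ is
nondegenerate, then $L:x\Lambda^{2,\alpha}\to x\Lambda^{0,\alpha}$ is an isomorphism.
\end{proposition}

\begin{proof}
By (\ref{eq:power}) there are $\delta,C_0>0$ such that on $\{x\le\delta\}$,
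\[
L1\le-1,\qquad Lx\le-x,\qquad Lx^{-1}\le C_0 .
\]
Choose $C$ so that $|L\phi|\le Cx$ everywhere and $|\phi|\le C\delta$ on $\{x=\delta\}$. For $\tau>0$,
the functions $G=Cx+\tau(x^{-1}+C_0)\pm\phi$ satisfy $LG\le0$ on $\{x\le\delta\}$, and they are
positive on $\{x=\delta\}$ and near $\gamma$. By the maximum principle $G\ge0$. Letting $\tau\to0$ gives
$|\phi|\le Cx$, and the interior Schauder estimates give $\phi\in x\Lambda^{2,\alpha}$.

Now let $Y$ be nondegenerate. The map is injective because $x\Lambda^{2,\alpha}\subset L^2$. Each
$f\in x\Lambda^{0,\alpha}\subset L^2$ equals $L\phi$ for some $\phi\in L^2$. Interior estimates on the
rescaled boxes show that $\phi$ is bounded, so the first assertion applies.
\end{proof}

\section{The local formula for renormalized area}
We prove Theorem \ref{main}(a). The Gauss equation and the conformal transformation law for curvature give
\[
\big(1+\tfrac12|\whk|^2\big)\,dA=-K\,dA=-\big(\ol K+\ol\Delta\log x\big)\,d\ol A .
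\]
Integrating over $Y_\e$,
\[
\Area(Y_\e)+\frac12\int_{Y_\e}|\whk|^2dA
=-\int_{Y_\e}\ol K\,d\ol A+\frac1\e\int_{\del Y_\e}|\ol\nabla x|\,d\ol s .
\]
By (\ref{eq:u}) the last term is $\e^{-1}\length(\gamma)+\calO(\e)$. The boundary $\del M$ is totally
geodesic for $\olg$ and $\ol Y$ is orthogonal to it, so $\gamma$ is a geodesic of $\ol Y$. Hence
$\int_Y\ol K\,d\ol A=2\pi\chi(Y)$, and the formula follows on letting $\e\to0$. In particular,
$\calA(Y)$ does not depend on $h_0$.

\section{The moduli space near a nondegenerate surface}
Choose a $\calC^{2,\alpha}$ vector field $V$ along $\ol Y$ which equals $\del_v$ near $\gamma$ and satisfies
\[
\mu:=\olg(V,\olnu)>0 .
\]
Then $\mu\in\calC^{2,\alpha}(\ol Y)$. Let $\exp$ be the exponential map of a smooth metric on $\ol M$ which
equals $dx^2+h_0$ near $\del M$. For a small function $U$ on $Y$, set
\[
Y^U=\{\exp_p(U(p)V(p)):p\in Y\}.
\]
Near the boundary, $Y^U$ is the graph of $W=u+U$.

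Fix a cutoff function $\zeta(x)$, supported in the collar and equal to $1$ near $x=0$. We use the Banach space
\[
\calX=\{U=\zeta\psi+x^2z:\ \psi\in\calC^{2,\alpha}(\gamma),\ z\in\Lambda^{2,\alpha}\}
\cong\calC^{2,\alpha}(\gamma)\times\Lambda^{2,\alpha}.
\]
For small $U\in\calX$, the surface $Y^U$ is properly embedded and orthogonal to $\del M$. Its boundary
is the normal graph of $\psi$, which has length
\[
b(\psi)=\int_\gamma\ell\,ds,\qquad \ell=\sqrt{w(s,\psi)^2+\psi'^2}.
\]
Since $u$ is $\calC^{2,\alpha}$ and vanishes to second order on $\gamma$, on a collar $\{x\le\delta\}$ we
can write
\begin{equation}\label{eq:W}
W=\psi+x^2Z,\qquad Z=z+x^{-2}u\in\Lambda^{2,\alpha}.
\end{equation}

\begin{proposition}\label{pr:smooth}
The function $\calA(U):=\calA(Y^U)$ is defined and smooth near $0\in\calX$. The expansion
\begin{equation}\label{eq:area}
\Area\big(Y^U\cap\{x\ge\e\}\big)=\e^{-1}b(\psi)+\calA(U)+\calO(\e)
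\end{equation}
holds, and may be differentiated any number of times in $U$.
\end{proposition}

\begin{proof}
By (\ref{eq:W}),
\[
\xi=(0,\psi,\psi',0)+\big(x^2,\ x^2Z,\ x\cdot xZ_s,\ x^2(2Z+xZ_x)^2\big),
\]
where $Z$, $xZ_s$ and $xZ_x$ are bounded. Only the third increment fails to be $\calO(x^2)$, and its
square is $\calO(x^2)$. So Taylor's formula with integral remainder gives
\[
J=\ell+x^2(\psi'/\ell)Z_s+x^2R(U),
\]
where $R$ is a smooth map from a neighbourhood of $0\in\calX$ to $L^\infty$. Integrate in $s$, using
$\int(\psi'/\ell)Z_s\,ds=-\int(\psi'/\ell)'Z\,ds$. We get $\int_\gamma J\,ds=b(\psi)+x^2\rho(U)$, where
$\rho$ is a smooth map to $L^\infty(0,\delta)$. Thus (\ref{eq:area}) holds with
\[
\calA(U)=\Area\big(Y^U\cap\{x\ge\delta\}\big)-\delta^{-1}b(\psi)+\int_0^\delta\rho(U)\,dx,
\]
and the error term is exactly $-\int_0^\e\rho(U)\,dx$.
\end{proof}

\begin{proposition}\label{pr:ift}
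Let $Y$ be nondegenerate. For each small $\psi\in\calC^{2,\alpha}(\gamma)$ there is a unique small
$U(\psi)\in\calX$ with boundary value $\psi$ such that $Y^{U(\psi)}$ is minimal, and $U(\psi)$ depends
smoothly on $\psi$.
\end{proposition}

\begin{proof}
The mean curvatures (traces) of $Y^U$ for $g$ and $\olg$ are related by $H=x\ol H+2\olnu(x)$. Near the
boundary, (\ref{eq:normal}) therefore gives
\[
x^{-1}H=\ol H-2\,\frac QJ\,\frac{W_x}{x}.
\]
The right side is a smooth function of $W$, $\nabla W$, $\nabla^2W$ and $W_x/x$, with
$\calC^{0,\alpha}$ dependence on $(s,x)$. By (\ref{eq:W}), each of these quantities is a continuous affine
function of $U\in\calX$ with values in $\Lambda^{0,\alpha}$. Hence $U\mapsto x^{-1}H$ is a smooth map
into $\Lambda^{0,\alpha}$.

The $g$-normal component of $UV$ is $\mu U/x$. Since $Y$ is minimal, the derivative of our map
in $z$ at $U=0$ is $z\mapsto x^{-1}L(x\mu z)$. This is an isomorphism
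$\Lambda^{2,\alpha}\to\Lambda^{0,\alpha}$ by Proposition \ref{pr:jacobi}, and the implicit function
theorem applies.
\end{proof}

Given $\phi_0\in\calC^{2,\alpha}(\gamma)$, the family $U(t\phi_0)$ has normal velocity
$\phi=x^{-1}\mu\,DU|_0(\phi_0)$. This is a Jacobi field, and $x\phi\to\phi_0$ because $\mu=1$ on $\gamma$.
By Proposition \ref{pr:jacobi}, no other Jacobi field has this limit. This proves the first two
assertions of Theorem \ref{main}(b).

\section{Variations of renormalized area}
The rest of Theorem \ref{main}(b) is the case $\psi_t=t\phi_0$ of the following result, which does not
require nondegeneracy. Dots denote $t$-derivatives at $t=0$.

\begin{theorem}\label{th:var}
Let $U_t$ be a smooth path in $\calX$ with $U_0=0$, such that every $Y_t=Y^{U_t}$ is minimal. Let $\psi_t$
be the boundary value of $U_t$, let $\phi$ be the normal velocity at $t=0$, and put $\phi_0=\dot\psi$. Then
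there are bounded linear functionals $\phi_2,\phi_3$ on $\calC^{2,\alpha}(\gamma)$, written as integrals, such that
\begin{equation}\label{eq:weak}
\int_\gamma x\phi\,\eta\,ds=\int_\gamma(\phi_0+\phi_2x^2+\phi_3x^3)\,\eta\,ds+\calO(x^{3+\alpha})
\end{equation}
for every $\eta\in\calC^{2,\alpha}(\gamma)$. Moreover,
\begin{align}
\frac{d}{dt}\Big|_{t=0}\calA(Y_t)&=-3\int_\gamma u_3\phi_0\,ds,\label{eq:v1}\\
\frac{d^2}{dt^2}\Big|_{t=0}\calA(Y_t)&=-3\int_\gamma\big(\phi_0\phi_3+2\kappa u_3\phi_0^2+u_3\ddot\psi\big)\,ds.\label{eq:v2}
\end{align}
\end{theorem}

We first derive the identity from which all three statements follow. For $W=u+U_t$, set
\[
p_t=x^{-2}\frac{\del J}{\del W_x}=q\,\frac{W_x}{x^2},\qquad q=\frac{Q^2}{J}.
\]
Since $Y_t$ is minimal, the derivative of the left side of (\ref{eq:area}) at $U_t$, in a direction
$E\in\calX$, is just the boundary term $-\int_{x=\e}p_tE\,ds$. If $E$ has boundary value zero, this
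term is $\calO(\e)$, since $p_t=\calO(x^{-1})$ and $E=\calO(x^2)$. Therefore $D\calA|_{U_t}(E)$ depends only
on the boundary value of $E$. Writing $F_t(\eta)=D\calA|_{U_t}(\zeta\eta)$, we conclude that
\begin{equation}\label{eq:dA}
\frac d{dt}\calA(Y_t)=F_t(\del_t\psi_t).
\end{equation}
Taking $E=\zeta\eta$ with $\eta\in\calC^{2,\alpha}(\gamma)$, we also get
\begin{equation}\label{eq:key}
\int_\gamma p_t(s,x)\,\eta(s)\,ds=-x^{-1}Db|_{\psi_t}(\eta)-F_t(\eta)+\calO(x).
\end{equation}
By Proposition \ref{pr:smooth}, this expansion may be differentiated in $t$.

\subsection{The first variation}
At $t=0$ we have $\xi=\calO(x^2)$, so $q=1+\calO(x^2)$. By (\ref{eq:u}),
\[
p_0=2u_2x^{-1}+3u_3+\calO(x^\alpha).
\]
Also $Db|_0(\eta)=-\int_\gamma\kappa\eta\,ds$. Comparing coefficients in (\ref{eq:key}) gives
\begin{equation}\label{eq:F0}
2u_2=\kappa,\qquad F_0(\eta)=-3\int_\gamma u_3\eta\,ds .
\end{equation}
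With (\ref{eq:dA}), this proves (\ref{eq:v1}).

A nondegenerate $Y$ is called \emph{critical} if, for every differentiable path $\gamma_t$ of
$\calC^{3,\alpha}$ curves through $\gamma$, the renormalized area of the nearby minimal surface bounded by
$\gamma_t$ is stationary at $t=0$.

\begin{corollary}\label{co:crit}
A nondegenerate $Y$ is critical if and only if $u_3\equiv0$.
\end{corollary}

\begin{proof}
The curve $\gamma_t$ is the normal graph of the function $\psi_t$ defined by
$\psi_t(s\circ\gamma_t)=v\circ\gamma_t$. Since $v$ is $\calC^{3,\alpha}$ and $s$ is $\calC^{2,\alpha}$, we have
$\psi_t=\calO(t)$ in $\calC^{2,\alpha}$, and $\psi_t/t\to h_0(\dot\gamma,N)$ uniformly. Propositions
\ref{pr:smooth} and \ref{pr:ift}, with (\ref{eq:F0}), give
\[
\calA(U(\psi_t))=\calA(Y)-3\int_\gamma u_3\psi_t\,ds+\calO(t^2).
\]
So the derivative at $t=0$ is $-3\int_\gamma u_3\,h_0(\dot\gamma,N)\,ds$. The functions $h_0(\dot\gamma,N)$
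are dense in $\calC^0(\gamma)$.
\end{proof}

\subsection{The second variation}
We differentiate (\ref{eq:key}) at $t=0$. Here $\dot W=\phi_0+\calO(x^2)$, $\dot W_x=\calO(x)$, and $\dot W_s$
is bounded. When the first entry of $\xi$ is zero,
\[
q=w^2\big(w^2+W_s^2+w^2W_x^2\big)^{-1/2}.
\]
Thus $\del q/\del W=-\kappa$ and $\del q/\del W_s=0$ at $\xi=0$, and on $Y$ these hold up to
$\calO(x^2)$. The $t$-derivative of $W_x^2$ is $2u_x\dot W_x=\calO(x^2)$. Hence
$\dot q=-\kappa\phi_0+\calO(x^2)$, and
\[
\dot p=x^{-2}\dot W_x-\kappa\phi_0\big(\kappa x^{-1}+3u_3\big)+\calO(x^\alpha).
\]
Insert this in the derivative of (\ref{eq:key}), multiply by $x^2$, and integrate in $x$ from $0$.
The result is
\begin{equation}\label{eq:Wdot}
\int_\gamma\dot W\eta\,ds=\int_\gamma\phi_0\eta\,ds+c(\eta)x^2
+\Big(\int_\gamma\kappa u_3\phi_0\eta\,ds-\frac13\dot F(\eta)\Big)x^3+\calO(x^{3+\alpha}),
\end{equation}
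where $c$ is a bounded linear functional.

It remains to pass from $\dot W$ to $x\phi=\mu\dot W$. Near the boundary $\mu=Q/J$. On $Y$ the quantities
$u$, $u_s$ and $h_{sv}$ are $\calO(x^2)$, and $h_{vv}=1$ identically at $x=0$. So (\ref{eq:J}) gives
\[
\mu^{-2}=h_{vv}^{-1}+u_x^2+\calO(x^4),\qquad h_{vv}=1+x^2h_2(N,N)+\calO(x^4).
\]
Since $u_x^2=\kappa^2x^2+6\kappa u_3x^3+\calO(x^{3+\alpha})$, it follows that
\begin{equation}\label{eq:mu}
\mu=1+\mu_2(s)x^2-3\kappa u_3x^3+\calO(x^{3+\alpha})
\end{equation}
with $\mu_2$ continuous. Now $x\phi=\dot W+(\mu-1)\phi_0+\calO(x^4)$, so (\ref{eq:Wdot}) and
(\ref{eq:mu}) prove (\ref{eq:weak}), with
\[
\int_\gamma\phi_3\,\eta\,ds=-\frac13\dot F(\eta)-2\int_\gamma\kappa u_3\phi_0\eta\,ds .
\]
By (\ref{eq:dA}), the second derivative of $\calA(Y_t)$ at $t=0$ is $\dot F(\phi_0)+F_0(\ddot\psi)$. This is
(\ref{eq:v2}), and Theorem \ref{th:var} is proved.

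\begin{remark}\label{rem:hess}
Formula (\ref{eq:v2}) can be written as
\[
\frac{d^2}{dt^2}\Big|_{t=0}\calA(Y_t)=-3\int_\gamma\phi_0\phi_3\,ds+F_0\big(\ddot\psi+2\kappa\phi_0^2\big).
\]
A Hessian is obtained from this by discarding $F_0$ of the acceleration. If the acceleration is normalized
to be $\ddot\psi+2\kappa\phi_0^2$, the Hessian is exactly $-3\int\phi_0\phi_3\,ds$, as stated in \cite{AM}.
The choice between this and $\ddot\psi$ is immaterial if $Y$ is critical, or if $\gamma$ is a geodesic of $h_0$.

In general the choice matters. Take $Y$ smooth up to the boundary in the upper half-space, and let $Y_t=Y+te$,
where $e=e_TT+e_NN$ is a constant horizontal unit vector and $T=\gamma'$. Then
$x\phi=\langle e,\olnu\rangle=\mu e_N-u_se_T/J$, so
\[
\phi_0=e_N,\qquad \phi_3=-u_3'e_T-3\kappa u_3e_N,\qquad \ddot\psi=\kappa e_T^2 .
\]
Integration by parts gives $\int\phi_0\phi_3\,ds=-\int\kappa u_3(e_T^2+2e_N^2)\,ds$. So the right side of
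(\ref{eq:v2}) vanishes, as it must for a family of isometries.

Without its middle term, (\ref{eq:v2}) would force $\int\kappa u_3e_N^2\,ds=0$ for every $e$, and hence
$\int\kappa u_3\,ds=0$. This fails for a catenoid \cite{Mo} bounded by concentric circles of radii $r_1\ne r_2$.
Indeed, $\kappa u_3$ takes constant values $c_1,c_2$ on the two circles, and these are not both zero by
Theorem \ref{th:rigid} below. Applying (\ref{eq:v1}) to dilations gives $r_1^3c_1+r_2^3c_2=0$. Therefore
$\int\kappa u_3\,ds=2\pi(r_1c_1+r_2c_2)\ne0$.
\end{remark}

\section{Nondegenerate critical points in $\HH^3$}
We use the upper half-space model, with coordinates $(y,x)\in\RR^2\times\RR^+$ chosen so that
$\gamma\subset\RR^2$. Since $\calA$ does not depend on $h_0$, we may take $h_0$ to be Euclidean near $\gamma$.
We need one classical fact about plane curves.

\begin{proposition}\label{pr:circle}
Let $\Omega\subset\RR^2$ be the bounded domain enclosed by a $\calC^2$ Jordan curve $\gamma$. Then some
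osculating circle of $\gamma$ bounds a disc contained in $\ol\Omega$.
\end{proposition}

\begin{proof}
Suppose not. For $a\in\gamma$, let $B_a$ be the largest closed disc in $\ol\Omega$ containing $a$. Its boundary has
curvature strictly greater than $\kappa(a)$, so $a$ is isolated in $B_a\cap\gamma$. This set contains a
second point, since otherwise $B_a$ could be enlarged. Say that a disc $B\subset\ol\Omega$ \emph{spans} a
closed arc $I\subset\gamma$ if $B\cap I$ consists of the two endpoints of $I$. Then $B_a$ spans the arc
from $a$ to the next point of $B_a\cap\gamma$, in either direction.

We claim that if $B$ spans $I$ and $a$ is interior to $I$, then $B_a\cap\gamma$ lies in the interior of $I$.
First, $B_a\ne B$ since $a\notin B$. Two distinct inscribed discs through the same point of $\gamma$ are
nested, and the smaller meets $\gamma$ only there. So $B_a$ contains neither endpoint of $I$. Next, suppose
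that $B_a$ contains a point $a'\in\gamma\setminus I$. The chord $aa'$ and the chord joining the endpoints of
$I$ run through $\Omega$ and have interlaced endpoints, so they cross. For a disc with centre $o$ and radius
$r$, write $P(y)=|y-o|^2-r^2$. The affine function $P_B-P_{B_a}$ is nonnegative at $a$ and $a'$, and negative
at both endpoints of $I$. So the chords cannot cross, which proves the claim.

Taking $a$ to be the midpoint of $I$, we find a spanned arc in the interior of $I$ with at most half its
length. Repeating this gives nested spanned arcs that shrink to a point $a_\infty$ interior to all of them.
By the claim, $B_{a_\infty}$ meets $\gamma$ only at $a_\infty$, a contradiction.
\end{proof}

\begin{theorem}\label{th:rigid}
If $Y\in\calM(\HH^3)$ and $u_3\equiv0$, then each component of $Y$ is a totally geodesic plane.
\end{theorem}

\begin{proof}
We may assume that $Y$ is connected. Its boundary is nonempty, since $\HH^3$ contains no closed minimal
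surface. Apply Proposition \ref{pr:circle} to an innermost component of $\gamma$. We obtain a disc, with
centre $o$ and radius $r$, whose interior misses $\gamma$ and whose boundary osculates $\gamma$ at a point
$\gamma(s_0)$. Choose $N$ to point towards $o$ there, so that $\kappa(s_0)=1/r$. Consider
\[
f=\frac{|y-o|^2+x^2-r^2}{x}.
\]
In the hyperboloid model $f$ is the restriction of a linear function. Hence $\nabla^2f=fg$ on $\HH^3$, and
\[
\Delta f=2f\quad\text{on }Y.
\]
The numerator of $f$ is nonnegative on $\gamma$, so $f\ge-Cx$ on $Y$ by (\ref{eq:u}). The maximum
principle gives $f\ge0$. By the strong maximum principle, either $f\equiv0$, in which case $Y$ is the
hemisphere $\{f=0\}$, or $f>0$.

Suppose that $f>0$, and let $m=2+\alpha/2$. By (\ref{eq:power}), $\Delta x^m\ge2x^m$ on some collar
$\{x\le\delta\}$ of $Y$. Choose $c>0$ so that $f\ge cx^m$ on $\{x=\delta\}$. On the collar,
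$(\Delta-2)(f-cx^m)\le0$, and $\liminf(f-cx^m)\ge0$ at $\gamma$. Hence $f\ge cx^m$ throughout the collar.
On the other hand, along $s=s_0$ we have $|y-o|=r-u$ and $u=x^2/(2r)+\calO(x^{3+\alpha})$, because
$u_3=0$. Thus
\[
f=\frac{x^2-2ru+u^2}{x}=\calO(x^{2+\alpha})
\]
along $s=s_0$. This contradicts $f\ge cx^m$.
\end{proof}

Corollary \ref{co:crit} and Theorem \ref{th:rigid} show that the components of a nondegenerate critical point
are totally geodesic planes. Conversely, on such a surface $L=\Delta-2$ is invertible, and $u$ is even
in $x$, so $u_3\equiv0$. This proves part (c) and completes the proof of Theorem \ref{main}.

\end{document}
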